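\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf 1}
\begin{document}
\title{Comment on off-diagonal long-range order and irrotational flow:\\
the superfluid velocity in a rotating bucket}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For bosons in equilibrium with a rotating bucket, at fixed density, interaction and temperature, it is proved that the phase of the one-body density matrix is locked to the rigid rotation of the bucket. Wherever there is off-diagonal long-range order, the macroscopic superfluid velocity is therefore $\mathbf\Omega\times x$, which is not irrotational. For finite-range forces this holds down to $\Omega R^2=R^{\varepsilon}$, where $R$ is the radius. At fixed rim speed, no orbital holds asymptotically more than a quarter of the particles, and in a liquid none is macroscopically occupied.
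\end{abstract}
\maketitle

Su and Suzuki~\cite{su}, adapting an argument for superconductors~\cite{sewell}, asserted that off-diagonal long-range order (ODLRO) by itself makes a Bose liquid in a bucket flow without vorticity. Shi~\cite{shi} pointed out that their Hamiltonian is not that of a rotating bucket, and that the correct one lacks the translation symmetry they used. This removed the derivation but left the assertion undecided. Here we determine the superfluid velocity for the correct Hamiltonian, without assuming low density or weak coupling.

Set $\hbar$, $k_B$ and the particle mass to one. The bucket $\Lambda$ is a cylinder of radius and height $R$ about the third axis. It holds $N=\lfloor\rho|\Lambda|\rfloor$ spinless bosons, with $\rho>0$ fixed. Let $\mathbf\Omega=\Omega e_3$ and $A(x)=\mathbf\Omega\times x$. With Dirichlet walls, the co-rotating Hamiltonian is
\begin{equation}
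H=\sum_j\Big[\tfrac12\big(p_j-A(x_j)\big)^2+\varphi(x_j)\Big]+\sum_{i<j}V(x_i-x_j),
\qquad \varphi=-\tfrac12|A|^2 . \label{H}
\end{equation}
We take $V=V_+-V_-$ radial, with $|V|\le Cg$, where $g(x)=(1+|x|)^{-\alpha}$ and $\alpha>3$. We also assume that the core dominates the attraction: for some $a_0>0$,
\begin{equation}
c_0:=\frac12\inf_{|x|_\infty\le2a_0}V(x)-\sum_{z\in a_0\mathbb Z^3}\ \sup_{|x-z|_\infty\le2a_0}V_-(x)>0 . \label{core}
\end{equation}
This holds if $V\ge0$ is bounded away from zero near the origin. It also holds for any attractive tail of the stated decay if the core is high enough.

Let $\gamma$ be the one-body density matrix, with $\Tr\gamma=N$. The integral of $A$ along the segment from $y$ to $x$ is $\Phi(x,y)=\mathbf\Omega\cdot(y\times x)$. The departure from rigid rotation is measured by
\[
\mathcal D_r=\frac1N\iint_{|x-y|\le r}\Big|\gamma(x,y)-|\gamma(x,y)|\,e^{i\Phi(x,y)}\Big|\,dx\,dy .
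\]

\medskip\noindent\textbf{Theorem 1.} {\em Fix $u_0,T_0>0$ and $0<\kappa<\kappa_0:=\alpha/(2\alpha+3)$. Let $R$ be large, $R^{-2}\le\Omega\le u_0/R$ and $0\le T\le T_0$. The Gibbs state of $H$ (at $T=0$, any ground state) satisfies}
\begin{equation}
\mathcal D_r\le C\,\Omega^{\kappa}\qquad\text{for}\quad 1\le r\le c\sqrt{\ln(1/\Omega)} . \label{main}
\end{equation}

Throughout, $c$ and $C$ are positive constants independent of $R$, $\Omega$, $T$ and $r$. For a van der Waals tail $\kappa_0=2/5$, and for finite range every $\kappa<1/2$ is allowed. ODLRO in a bucket can be understood in two ways, and we consider both before proving the theorem.

The first understanding is local: $\gamma$ does not decay at separations that are large on the atomic scale. Let $U$ be a nonempty open subset of $\Lambda/R$. Choose $x$ uniformly in $RU$, and $a$ uniformly in the ball $|a|\le r$. Call an event typical if its probability tends to one as $R\to\infty$ and then $r\to\infty$. There is ODLRO in $U$ if $|\gamma(x+a,x)|\ge\rho_0$ is typical for some $\rho_0>0$. A macroscopic field $v_s(x)=\Omega R\,\hat v(x/R)$ is the superfluid velocity if, for every $\varepsilon>0$, it is typical that
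\begin{equation}
\left|\frac{\gamma(x+a,x)}{|\gamma(x+a,x)|}-e^{iv_s(x)\cdot a}\right|\le\varepsilon\,\Omega R . \label{vs}
\end{equation}
This is a velocity in the laboratory frame, because the canonical momentum is the same in both frames.

\medskip\noindent\textbf{Corollary 1.} {\em Let $R^{-\theta}\le\Omega\le u_0/R$ with $\theta<(2\alpha+3)/(\alpha+3)$. If the Gibbs state has ODLRO in $U$, then the superfluid velocity exists there, is unique almost everywhere, and equals $\mathbf\Omega\times x$. Its curl is $2\mathbf\Omega$.}

\smallskip\noindent{\em Proof.} For $\kappa$ close to $\kappa_0$ we have $\Omega^\kappa=o(\Omega R)$. Also $\Phi(x+a,x)=A(x)\cdot a$. Markov's inequality and (\ref{main}) give (\ref{vs}) with $v_s=A$.

If two admissible profiles $\hat v$ differ by $d$, then $|\sin(\Omega R\,d\cdot a/2)|\le\varepsilon\Omega R$ is typical. At a point with $d\ne0$ this event has probability at most $C\varepsilon(u_0+1/(r|d|))$. Hence $d=0$ almost everywhere. $\square$\medskip

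For finite-range forces the corollary covers $\Omega R^2\ge R^\varepsilon$ for every $\varepsilon>0$. The first vortex is expected at $\Omega R^2\sim\ln R$~\cite{feynman}, so no better power of $R$ is expected.

The second understanding is that of Penrose and Onsager~\cite{po}, which is the one invoked in \cite{su}: the largest eigenvalue $N_0$ of $\gamma$ is of order $N$. Let $x_t$ be the point reached from $x$ by moving an arc length $t$ around the axis. We call the state a liquid if, for some integrable $\rho_\infty\ge0$,
\begin{equation}
\lim_{t\to\infty}\limsup_{R\to\infty}\frac1N\int\Big||\gamma(x_t,x)|-\rho_\infty(x/R)\Big|\,dx=0 . \label{liquid}
\end{equation}
This restricts only the modulus of $\gamma$. It allows local ODLRO, and excludes the persistent oscillations of a supersolid.

\medskip\noindent\textbf{Corollary 2.} {\em Fix the rim speed $\Omega R=u>0$. In the Gibbs state (at $T=0$, any axisymmetric ground state), $\limsup_{R\to\infty} N_0/N\le1/4$. For a liquid, $N_0/N\to0$.}

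\smallskip\noindent{\em Proof.} Let $\varrho$ be the distance from the axis. The one-particle operators $\zeta=\varrho/R$ and $k=L_3/\varrho-\Omega\varrho$ commute. Let $\nu_R$ be their joint law in $\gamma/N$. Since $k$ is the azimuthal component of $p-A$, the bound (\ref{apriori}) below gives $\int k^2d\nu_R\le C$. With Cauchy--Schwarz, the same bound gives $\nu_R(\zeta\in I)\le C(|I|+1/R)^{1/2}$ for intervals $I$. Along subsequences, therefore, $\nu_R\to\sigma(d\zeta)\nu_\zeta(dk)$, where $\sigma$ has no atoms. For continuous $f$,
\begin{equation}
\int f(\zeta)e^{itk}\,d\nu_R=\frac1N\int f(\varrho/R)\,e^{-it\Omega\varrho}\,\gamma(x_t,x)\,dx . \label{ft}
\end{equation}
For fixed $t$, $\Phi(x_t,x)=\Omega\varrho^2\sin(t/\varrho)=t\Omega\varrho+o(1)$. Cauchy--Schwarz also gives
\[
\int|\gamma(x_t,x+a)-\gamma(x_t,x)|\,dx\le|a|\,(N\Tr\gamma p^2)^{1/2}\le CN|a| .
\]
Average over $|a|\le\varepsilon$, apply (\ref{main}), and let $R\to\infty$ and then $\varepsilon\to0$. This shows that $e^{-it\Omega\varrho}\gamma(x_t,x)$ may be replaced by its modulus in the limit of (\ref{ft}).

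Thus $\hat\nu_\zeta(t)\ge0$ for all $t$ and $\sigma$-almost every $\zeta$. In particular $\nu_\zeta$ is even, and for $k\ne0$,
\[
0\le\hat\nu_\zeta(\pi/k)\le1-4\nu_\zeta(\{k\}).
\]
Under (\ref{liquid}), $\hat\nu_\zeta(t)$ converges in $L^1(\sigma)$ as $t\to\infty$. Averaging $e^{-itk(\zeta)}\hat\nu_\zeta(t)$ over $t$ then gives $\nu_\zeta(\{k(\zeta)\})=0$ almost everywhere, for any measurable $k(\zeta)\neq0$.

Now $\gamma$ commutes with $L_3$, so $N_0$ is at most the occupation of some value $L_3=l_R$. These particles lie on the curve $\zeta k+u\zeta^2=l_R/R$. If $|l_R|/R\to\infty$, their fraction vanishes by tightness. If $l_R/R\to\mu$ along a subsequence, their fraction is asymptotically at most $\int\nu_\zeta(\{\mu/\zeta-u\zeta\})\,\sigma(d\zeta)$. Since $\mu/\zeta-u\zeta$ vanishes for at most one $\zeta>0$, both claims follow. $\square$\medskip

That a superfluid imitates rigid rotation by means of vortices is Feynman's picture~\cite{feynman}. The closest rigorous results concern dilute ground states. They are the Gross--Pitaevskii limit~\cite{ls}, the Thomas--Fermi asymptotics of energy and density~\cite{bcpy}, and the uniform distribution of vorticity within Gross--Pitaevskii theory~\cite{cy}. Bloch's theorem~\cite{bohm} holds for general interactions, but it constrains the total current and not the condensate. Later discussions of ODLRO with the correct Hamiltonian treat a thin annulus~\cite{shi2} and the superselection sectors of an infinite drum~\cite{sw}. None of these works gives (\ref{main}).

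We derive Theorem 1 from a stability estimate for arbitrary states. From now on $\varphi$ may be any real potential with $|\varphi|\le\varphi_0$, which includes the choice $\varphi=0$ of \cite{su}. Let $H^0$ be $H$ with $A$ deleted from the kinetic term and $\varphi$ retained. Write $\beta=1/T$ and
\[
F(H)=-T\ln\Tr e^{-\beta H},\qquad F^0=F(H^0),\qquad
\mathcal F(\Gamma)=\Tr\Gamma H+T\Tr\Gamma\ln\Gamma .
\]
Many-body traces are over symmetric functions.

\medskip\noindent\textbf{Theorem 2.} {\em Let $0<\kappa<\kappa_0$, $0\le T\le T_0$, $R^{-2}\le\delta\le c$ and $0\le\Omega\le\delta$. Every $N$-boson state with $\mathcal F(\Gamma)\le F^0+\delta N$ satisfies $\mathcal D_r\le C\delta^\kappa$ for $1\le r\le c\sqrt{\ln(1/\delta)}$. The constants are independent of $\delta$ and $\Gamma$.}\medskip

This is a volume-independent form of Feynman's no-node theorem (see \cite{wu}). As in the argument of Vafa and Witten~\cite{vw}, the idea is that an imaginary source cannot increase the modulus of a positive path integral to first order. Here the source is off-diagonal and makes the paths jump, so that Brownian paths do not dominate it pointwise. We restore the domination by integrating out one path in each of many distant cells.

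We use the Feynman--Kac--It\^o formula~\cite{simon} and the resulting diamagnetic inequality $F(H+W)\ge F(H^0+W)$ for potentials $W$. We also use the fact that pointwise domination of permutation-invariant kernels implies domination of the bosonic traces of their powers. All estimates are uniform in $0<T\le T_0$, so the case $T=0$ follows by letting $T\to0$ at fixed $N$.

Choose smooth translates $\chi_z$, $z\in a_0\mathbb Z^3$, supported in $|x-z|_\infty\le a_0$, with $\sum_z\chi_z^2=1$. Put $n_z=\sum_j\chi_z(x_j)^2$. For nondecreasing $f\ge0$, the rearrangement inequality gives $\sum_zf(n_z)^2n_{z+z'}\le\sum_zf(n_z)^2n_z$. Together with (\ref{core}), this yields
\begin{equation}
\sum_zf(n_z)^2\sum_j\chi_z(x_j)^2\sum_{i\ne j}\big(\tfrac12V_+-V_-\big)(x_i-x_j)
\ge\sum_zf(n_z)^2\,(c_0n_z^2-Cn_z). \label{ss}
\end{equation}
In particular $\sum_{i<j}V\ge\frac12c_0\sum_zn_z^2-CN$.

Let $Z_k$ be the $k$-particle partition function of $H^0$, and $Z_k^{\rm free}$ that of the ideal gas. For $k\le N$ and $\Delta\ge1$,
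\begin{equation}
Z_k\ge e^{-C\beta}Z_{k-1},\qquad \sum_{k\ge0}e^{-\beta\Delta k}Z_k^{\rm free}\le\exp\big(CNe^{-\beta\Delta}\big). \label{Z}
\end{equation}
The second bound follows from the ideal-gas product formula. For the first, keep only permutations fixing the last particle, and confine its loop to one of $cN$ disjoint unit cubes. Each cube has heat trace at least $e^{-C\beta}$. The largest possible action of the loop, averaged over the cubes, is at most $C\beta$. Jensen's inequality gives $Z_k\ge(cN/k)e^{-C\beta}Z_{k-1}$, as required.

It follows that $F^0\le CN$. By (\ref{ss}), (\ref{Z}) and diamagnetism, the operator $H-\frac14\sum(p_j-A)^2-\frac12c_0\sum n_z^2$ has free energy at least $-CN$. Hence
\begin{equation}
\Big\langle\sum_j(p_j-A)^2+\sum_zn_z^2\Big\rangle_\Gamma\le CN\qquad\text{whenever }\mathcal F(\Gamma)\le F^0+N. \label{apriori}
\end{equation}

Three lemmas are needed. The first is a many-body version of Feynman's estimate for a vortex array. It shows that (\ref{apriori}) applies to the rotating Gibbs state, and that Theorem 2 with $\delta=C\Omega\ln(1/\Omega)$ and a slightly larger $\kappa$ implies Theorem 1.

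\medskip\noindent\textbf{Lemma 1.} {\em For small $\Omega$, $F(H)\le F^0+CN\Omega\ln(1/\Omega)$.}

\smallskip\noindent{\em Proof.} Tile the horizontal plane by squares of area $\pi/\Omega$. In each square contained in the disc, with centre $\xi$, solve the Neumann problem with source $2\Omega-2\pi\delta_\xi$. Let $E$ be the rotated gradient of the solution, extended by zero. Its tangential component vanishes on the sides, and $|E|\le C/|x_\perp-\xi|$.

The rest $\Sigma$ of the disc lies within $C\Omega^{-1/2}$ of the rim. Add to $E$ the azimuthal field $\varrho^{-1}\int_0^\varrho2\Omega\one_\Sigma\,t\,dt$, integrated along radii, which is $O(\sqrt\Omega)$. Then $\operatorname{curl}(A-E)=2\pi\sum_\xi\delta_\xi$. Hence $A-E=\nabla\vartheta$ away from the vertical lines through the centres, with $e^{i\vartheta}$ single-valued.

Take a smooth partition $\eta^2+\sum_\xi\eta_\xi^2=1$, where $\eta_\xi=1$ within distance $1$ of its line and $\eta_\xi=0$ beyond distance $2$. Let $\mathcal S_\xi$ be the unitary horizontal rescaling that maps this tube of radius $2$ onto a tube of radius $1/4$ centred at distance $3/4$ from the line. Put $J\psi=\eta\psi+\sum_\xi \mathcal S_\xi(\eta_\xi\psi)$. The terms have disjoint supports, so $J$ is a real isometry. Moreover $J\psi$ vanishes within distance $1/2$ of the lines.

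Apply $(e^{i\vartheta}J)^{\otimes N}$ to the Gibbs state of $H^0$. The entropy is unchanged, and the cross term $p\cdot E$ vanishes because that state is real. Only particles in the tubes are moved, and only by a bounded distance. Apart from $\frac12|E|^2$, the energy therefore rises by at most $C$ times the expectation, in the original state, of
\[
\sum_j\Big[p_j\one_{\rm tubes}(x_j)p_j+\one_{\rm tubes}(x_j)\sum_ig(x_i-x_j)\Big].
\]
Averaged over translations of the tiling, this is at most $CN\Omega$, by (\ref{apriori}) for $H^0$. The average contribution of $|E|^2$ is at most $CN\Omega\ln(1/\Omega)$. $\square$\medskip

The second lemma controls crowding. It is a free-energy counterpart of Ruelle's superstability estimates~\cite{ruelle}.

\medskip\noindent\textbf{Lemma 2.} {\em Let $\Psi=\frac{c_0}{16}\sum_zn_z^2\one\{n_z\ge K\}$. For $K\ge C$, $F(H^0-\Psi)\ge F^0-CNe^{-cK}$.}

\smallskip\noindent{\em Proof.} Give each boson a second internal state, in which it has additional energy $\Delta$ and no pair interaction. Call this Hamiltonian $\tilde H$. By (\ref{Z}), for large $\Delta$,
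\[
\Tr e^{-\beta\tilde H}\le\sum_kZ_{N-k}\,e^{-\beta(\Delta-\varphi_0)k}Z_k^{\rm free}\le Z_N\exp\big(CNe^{-\beta(\Delta-C)}\big).
\]
Set $f(n)=\frac12\min(1,e^{\iota(n-K)})$ and $\sigma_j^2=\sum_z\chi_z(x_j)^2f(n_z)^2\le\frac14$. The map $\mathcal I\psi=\psi\bigotimes_j\big((1-\sigma_j^2)^{1/2},\sigma_j\big)$ is an isometry preserving Bose symmetry. With $\nabla$ the gradient in all coordinates, it adds the kinetic energy
\[
\frac12\sum_j\frac{|\nabla\sigma_j|^2}{1-\sigma_j^2}\le\sum_{j,z}\big|\nabla\big(\chi_z(x_j)f(n_z)\big)\big|^2\le C\sum_zf(n_z)^2(n_z+\iota^2n_z^2).
\]
Here we used $|f'|\le\iota f$, $|\nabla n_z|^2\le Cn_z$ and rearrangement.

The interaction of the pair $ij$ is multiplied by $1-t_{ij}$, where $\frac12(\sigma_i^2+\sigma_j^2)\le t_{ij}\le\sigma_i^2+\sigma_j^2$. For a small constant $\iota$, (\ref{ss}) therefore gives
\[
\mathcal I^*\tilde H\mathcal I\le H^0-\sum_zf(n_z)^2\big[\tfrac12c_0n_z^2-(C+\Delta)n_z\big].
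\]
Choose $C+\Delta=c_0K/8$. For $n_z\ge K/2$ the bracket is at least $c_0n_z^2/4$. Otherwise $f(n_z)^2\le e^{-\iota K}$. Thus $\mathcal I^*\tilde H\mathcal I\le H^0-\Psi+CNKe^{-\iota K}$. Since $\mathcal I$ preserves entropy, the variational principle completes the proof. $\square$\medskip

The third lemma controls long paths, uniformly in the interaction. Let $H'=H^0-\Psi$. Let $\mathcal L$ be given by the path integral for $e^{-\tau H'}$ with the additional weight $2^{N_{\rm long}}$, where $N_{\rm long}$ counts the paths of diameter greater than $s$.

\medskip\noindent\textbf{Lemma 3.} {\em For $s^2\ge\tau$ and integer $m\ge1$, $\Tr(\mathcal L^*\mathcal L)^m\le e^{3mNq}\Tr e^{-2m\tau H'}$, where $q\le Ce^{-cs^2/\tau}$ with absolute constants.}

\smallskip\noindent{\em Proof.} Let $\mu=(I,e)$ range over dyadic intervals $I\subset[0,\tau]$ and the six coordinate directions. For $|I|=2^{-k}\tau$ put $d_\mu=2^{-k/4}s/25$ and $q_\mu=\exp(-d_\mu^2/4|I|)$. Then $q=\sum_\mu q_\mu$ obeys the stated bound.

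By chaining, a path $\omega$ of diameter greater than $s$ has an increment $e\cdot\Delta_I\omega>d_\mu$ for some $\mu$. Therefore
\[
2^{N_{\rm long}}\le\prod_j\Big(1+\sum_\mu q_\mu^2\,\mathcal E_\mu(\omega_j)\Big),\qquad
\mathcal E_\mu=\exp\frac{d_\mu\, e\cdot\Delta_I\omega-d_\mu^2/2}{|I|}.
\]
By monotone convergence we may keep finitely many $\mu$.

Regard $\mu$ as an internal state of energy $-\tau^{-1}\ln q_\mu$, and add a state with $q_0=\mathcal E_0=1$. Let $H''$ be $H'$ plus the internal energies. By the Cameron--Martin formula, $\mathcal E_\mu$ gives a particle in state $\mu$ a constant drift during $I$. Let $\mathcal P$ be the propagator of $H''$ with these drifts, on bosons with internal states.

The drifts are antisymmetric operators. Hence the $k$th exterior power of $\mathcal P$ has norm at most $e^{-\tau(E_1+\dots+E_k)}$, where $E_1\le E_2\le\dots$ are the eigenvalues of $H''$. Weyl's majorization inequality gives
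\[
\Tr(\mathcal P^*\mathcal P)^m\le\Tr e^{-2m\tau H''}\le(1+q)^N\Tr e^{-2m\tau H'}.
\]
In the last step, each permutation has nonnegative spatial weight, and each cycle has internal weight at most $1+q$.

Finally, take the matrix element of $\mathcal P$ in the internal vector $(\sqrt{q_\mu})^{\otimes N}$, whose squared norm is at most $(1+q)^N$. This produces exactly the product weight above, and costs a factor at most $(1+q)^{2mN}$ in the trace. $\square$\medskip

\noindent{\em Proof of Theorem 2.} Write $\beta=2m\tau$, with $m\ge2$ a power of two and $\tau\in(\tau_0/2,\tau_0]$. The constant $\tau_0\le\min(1,1/(4T_0))$ is chosen below. Put
\[
\ell=\ln(1/\delta),\quad K=C_0\ell,\quad s^2=C_0\tau\ell,\quad
D=\delta^{-1/(2\alpha+3)},\quad\lambda=\delta^{\kappa_0},
\]
so that $D^{-\alpha}=\lambda$ and $\delta D^3=\lambda^2$. Fix $C_0$ so large that the errors $e^{-cK}$ and $q$ in Lemmas 2 and 3 are $O(\delta)$. Lemma 2 and diamagnetism give
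\begin{equation}
\langle\Psi\rangle_\Gamma\le\mathcal F(\Gamma)-F(H-\Psi)\le C\delta N. \label{psi}
\end{equation}

The letter $M$ denotes quantities bounded by $C\ell^C\exp(C\tau K+Crs/\tau)$, where the constants in the exponent do not depend on $\tau_0$. Choose first $\tau_0$ and then the constant $c$ in the bound on $r$ small enough. Then each of the finitely many such quantities below is at most $C\delta^{\kappa-\kappa_0}$. It suffices to prove $\mathcal D_r\le M\lambda$. For small $\delta$ we have $r\le s$, $16s\le D\le R$ and $M\lambda\le1/2$.

{\em The source.} Let $b$ range over a translate of $D\mathbb Z^3$. Let $Q_b$ and $B_b$ be the balls about $b$ of radii $r$ and $4s$. Keep only the cells with $B_b\subset\Lambda$. Their number is $\mathcal N\le CN/D^3$.

Put $\tilde\gamma=e^{-i\Phi}\gamma$. Let $h$ be the phase factor of $\tilde\gamma-(\operatorname{Re}\tilde\gamma)_+$, with $h=0$ where this difference vanishes. Then $h$ is a Hermitian kernel, and
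\[
|h|\le1,\qquad\operatorname{Re}h\le0,\qquad
\operatorname{Re}(\bar h\tilde\gamma)=\operatorname{dist}(\tilde\gamma,\mathbb R_+)\ge\tfrac12\big|\tilde\gamma-|\tilde\gamma|\big| .
\]
Let $h_b$ be the one-particle operator with kernel $e^{i\Phi}h$ on $Q_b\times Q_b$. Let $N_b$ be the number of particles in $Q_b$. With $K'=Cr^3K$ and $C$ large, define
\[
X_b=\one\{N_b\le K'\}\sum_jh_b^{(j)},\qquad G=\prod_b(1+\lambda X_b),\qquad
\mathcal T=e^{-\tau H}Ge^{-\tau H}.
\]
The $X_b$ commute and have norm at most $M$. The same holds for the operators $X_b^+$ obtained by replacing $e^{i\Phi}h$ with $|h|$.

For $m$ a power of two, the Golden--Thompson inequality has the form $\Tr e^{m(Y+Y')}\le\Tr(e^Ye^{Y'})^m$~\cite{trace}. Combine it with the variational principle for $\beta H-m\ln G$, and with $\ln(1+t)\ge t-t^2$ for $|t|\le1/2$. The result is
\begin{equation}
\lambda\sum_b\langle X_b\rangle_\Gamma\le M\lambda^2\mathcal N+\frac1m\big[\beta\mathcal F(\Gamma)+\ln\Tr\mathcal T^m\big]. \label{var}
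\end{equation}

{\em Rough cells.} Put $W_b=\sup_{y\in B_b}\sum_ig(y-x_i)$. Then
\[
W_b\le C_1K+C_1\sum_z\big(1+\operatorname{dist}(z,B_b)\big)^{-\alpha}\,n_z\one\{n_z\ge K\}.
\]
For $N$ continuous paths on $[0,\tau]$, call $b$ {\em rough} if (i) some path starting or ending in $B_b$ has diameter greater than $s$, or (ii) $\int_0^\tau W_b\,dt>2C_1\tau K$.

Summing the last display over $b$ shows that at most $C(\tau K^2)^{-1}\int\Psi\,dt$ cells satisfy (ii). For small $\delta$, therefore,
\begin{equation}
N_{\rm rough}\le2N_{\rm long}+\int_0^\tau\Psi\,dt. \label{rough}
\end{equation}
If $b$ is not rough, every path ending in $B_b$ stays within $5s$ of $b$. Since (ii) fails, there are at most $K''=Cs^\alpha K$ such paths.

For a set $S$ of cells, let $P_S$ be $e^{-\tau H^0}$ with its path integral restricted so that all cells of $S$ are rough. Paths start at the first argument of the kernel.

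Set $u_{bb'}=C|b-b'|^{-\alpha}$. Join each pair of cells by a bond, independently, with probability $\min(1,2u_{bb'})$. Let $\varpi(S)$ be the probability that every cell of $S$ meets a bond. The central estimate is the following bound on kernels:
\begin{equation}
|\mathcal T(\mathbf y,\mathbf x)|\le e^{M\lambda^2\mathcal N}\,\mathcal T_+(\mathbf y,\mathbf x),\qquad
\mathcal T_+=\sum_{S_0,S_+,S_-}\varpi(S_0)\,P_{S_+}^*\Big(\prod_{b\in S_0\cup S_+\cup S_-}\lambda X_b^+\Big)P_{S_-}, \label{dom}
\end{equation}
where the three sets are disjoint. The next three steps prove it.

{\em Separating the cells.} The kernel of $\mathcal T$ is an integral over paths on $[-\tau,\tau]$ from $\mathbf x$ to $\mathbf y$. At time zero at most one particle jumps within each $Q_b$, with factor $\lambda h\one\{N_b\le K'\}$. Each path carries the phase $\exp(i\int A\cdot d\omega)$, a jump being counted as a straight segment. Both time halves are read outward from time zero.

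Let $I_b=\{j:x_j\in B_b\}$. In each cell with $1\le|I_b|\le K''$, select one particle $j_b\in I_b$. If a particle of $I_b$ jumps in $Q_b$, select it. Otherwise average over the selections, with weight $1/|I_b|$.

Call such a cell {\em open} if the path of $j_b$ stays in $B_b$ and no other particle jumps in $Q_b$. Now fix the selections, the set of open cells, and all paths except the selected paths of open cells. Call these remaining paths free.

The balls are disjoint, so a free path affects no cutoff, selection weight or openness condition of another cell. Free paths are therefore coupled only through $U_{bb'}=\int V(\omega_{j_b}-\omega_{j_{b'}})\,dt$, and $|U_{bb'}|\le u_{bb'}$. As in the random-cluster expansion~\cite{fk}, write
\[
e^{-U_{bb'}}=e^{-u_{bb'}}+\big(e^{-U_{bb'}}-e^{-u_{bb'}}\big),
\]
and call the second term a bond. Both terms are nonnegative. Given all paths, the bonds are independent, with probabilities at most $2u_{bb'}$.

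For a given set of bonds, each open cell meeting no bond contributes a separate factor
\begin{equation}
w/|I_b|+\lambda w_1+\lambda w_2 . \label{cell}
\end{equation}
Here $w$ integrates continuous paths in $B_b$, in the potential of $\varphi$ and of the fixed paths. The terms $w_1$ and $w_2$ integrate jumping paths in the same potential. A jumping path is assigned to $w_1$ if both its halves have diameter at most $s$ and the fixed paths satisfy
\begin{equation}
\int_{-\tau}^{\tau}\sup_{y\in B_b}\sum_{i\ \rm fixed}g(y-\omega_i(t))\,dt\le4C_1\tau K. \label{tame}
\end{equation}
Otherwise it is assigned to $w_2$, and then $b$ is rough in at least one half.

{\em One cell.} Let $w_0$ be $w$ with the phase omitted. We claim that
\begin{equation}
\big|w+\lambda|I_b|w_1\big|\le(1+M\lambda^2)\,w_0. \label{one}
\end{equation}
This is clear if $w_1=0$. Otherwise the endpoints $x,y$ of the path lie within $2s$ of $b$, and by (\ref{tame}) every path in $B_b$ has potential action of modulus at most $C\tau K$.

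A Brownian bridge between these endpoints stays in $B_b$ with probability at least $1/2$, since $s^2/\tau$ is large. Hence $w_0\ge\frac12e^{-C\tau K}\mathsf p_{2\tau}(y-x)$, where $\mathsf p_t$ is the free heat kernel. The total free weight of jumping paths is at most
\[
\int_{|a|\le2r}\mathsf p_{2\tau}(y-x-a)\,da\le Cr^3e^{4rs/\tau}\,\mathsf p_{2\tau}(y-x).
\]

Remove the common phase $e^{iA(b)\cdot(y-x)}$ from $w$ and $w_1$. The remaining phase is $\Theta=\int(\mathbf\Omega\times(\omega-b))\cdot d\omega$. Its mean modulus under a free bridge, or under two free bridges joined by a given jump, is at most $C\Omega s^2\le\lambda$. To see this, write each bridge as a segment plus a centred bridge, whose L\'evy area has mean modulus $O(\tau)$. Since $\operatorname{Re}(he^{i\Theta})\le|\Theta|$, we obtain
\[
|w|\le w_0,\quad|w-w_0|\le M\lambda w_0,\quad|w_1|\le Mw_0,\quad\operatorname{Re}w_1\le M\lambda w_0 .
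\]
Expanding the square of the left side of (\ref{one}), with $|I_b|\le K''\le M$, proves the claim.

{\em The remaining jumps.} Apply (\ref{one}) to each factor (\ref{cell}), and take absolute values everywhere else. At a cost $e^{M\lambda^2\mathcal N}$, this leaves a positive integral from which the $w_1$ terms of unbonded open cells are absent.

Consider a jump in a cell that is rough in neither half. The jumping path stays within $2s$ of $b$, and $|I_b|\le K''$. The particle is therefore selected, the cell is open, and the path meets the conditions for $w_1$. Such a jump survives only if the cell meets a bond.

Let $S_0$ be the set of these cells. Let $S_-$ be the jump cells that are rough in the past half, and $S_+$ the other jump cells, which are rough in the future half. Summing over bonds gives a factor at most $\varpi(S_0)$, and the selection weights sum to one. This proves (\ref{dom}).

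{\em The trace.} Put $\nu=\lambda\max_b\|X_b^+\|\le M\lambda$. A bond meets two cells, and $\sum_{b<b'}u_{bb'}\le C\lambda\mathcal N$. Hence
\[
\sum_S\nu^{|S|}\varpi(S)\le\mathbb E(1+\nu)^{2\,\#\text{bonds}}\le\exp\Big(6\nu\sum_{b<b'}u_{bb'}\Big)\le e^{M\lambda^2\mathcal N}.
\]
With $\mathcal Q=\sum_SP_S^*P_S$, Cauchy--Schwarz gives $\sum_S\nu^{|S|}\|P_S\psi\|\le(1+\nu^2)^{\mathcal N/2}\|\mathcal Q^{1/2}\psi\|$. Therefore
\[
|\langle\psi',\mathcal T_+\psi\rangle|\le e^{M\lambda^2\mathcal N}\,\|\mathcal Q^{1/2}\psi'\|\,\|\mathcal Q^{1/2}\psi\| .
\]
Thus $\mathcal T_+=\mathcal Q^{1/2}Y\mathcal Q^{1/2}$ with $\|Y\|\le e^{M\lambda^2\mathcal N}$. H\"older's inequality gives $\Tr\mathcal T_+^m\le e^{mM\lambda^2\mathcal N}\Tr\mathcal Q^m$.

In the kernel of $\mathcal Q$, the sum over $S$ gives a factor $2$ for each cell that is rough in both halves. This weight is at most the product of $2^{N_{\rm rough}/2}$ over the two halves. By (\ref{rough}), the kernel of $\mathcal Q$ is dominated by that of $\mathcal L^*\mathcal L$. Now (\ref{dom}) and Lemmas 3 and 2 give
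\[
\ln\Tr\mathcal T^m\le-\beta F^0+m\,(M\lambda^2\mathcal N+C\delta N).
\]
Inserting this in (\ref{var}), and using $\delta D^3=\lambda^2$, we obtain
\begin{equation}
D^3\sum_b\langle X_b\rangle_\Gamma\le M\lambda N. \label{X}
\end{equation}

{\em Removing the cutoffs.} By the choice of $K'$, if $N_b>K'$ then at least half of $N_b$ comes from sites with $n_z\ge K$. Thus $\sum_bN_b\one\{N_b>K'\}\le C\Psi$. By (\ref{psi}), the bound (\ref{X}) remains true without the cutoff:
\[
D^3\sum_b\iint_{Q_b\times Q_b}\operatorname{dist}(\tilde\gamma,\mathbb R_+)\,dx\,dy\le M\lambda N.
\]
Average over translations of the lattice. A pair with $|x-y|\le r$, and with $x$ farther than $6s$ from the walls, lies in some $Q_b\times Q_b$ with probability at least $cD^{-3}$.

For the other pairs use $2|\gamma(x,y)|\le\gamma(x,x)+\gamma(y,y)$. They contribute at most $Cr^3(KsR^2+\langle\Psi\rangle_\Gamma)\le M\lambda N$, since $1/R\le\sqrt\delta\le\lambda$. Hence $\mathcal D_r\le M\lambda$. This proves Theorem 2, and with it Theorem 1. $\square$\medskip

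For finite-range forces the exponent in Theorem 2 is optimal, up to the endpoint. Take $\Omega=0$ and boost the Gibbs state to velocity $\sqrt{2\delta}$, which costs $\delta N$. The unboosted kernel is nonnegative, and $\int\gamma(x+a,x)\,dx\ge N(1-C|a|^2)$ by (\ref{apriori}). The boosted state therefore has $\mathcal D_1\ge c\sqrt\delta$.

Theorems 1 and 2 and the bound $1/4$ need no assumption on the phase of the system. In Corollary 1, ODLRO is a hypothesis, as it is in \cite{su}. Condensation has recently been proved for the dilute gas at rest~\cite{openai}, but we do not prove it under rotation. Singular cores are not covered, and nothing is claimed about the superfluid velocity in the Hess--Fairbank regime $\Omega R^2\lesssim\ln R$. Finally, (\ref{main}) holds in the mean, so it is consistent with potential flow between quantized vortices. The circulation of $v_s$ amounts to $\Omega/\pi$ quanta per unit area, which is Feynman's value.

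\begin{thebibliography}{99}
\bibitem{su} G. Su and M. Suzuki, Phys. Rev. Lett. {\bf 86}, 2708 (2001).
\bibitem{sewell} G. L. Sewell, J. Stat. Phys. {\bf 61}, 415 (1990); H. T. Nieh, G. Su and B. H. Zhao, Phys. Rev. B {\bf 51}, 3760 (1995).
\bibitem{shi} Y. Shi, arXiv:cond-mat/0306376 (2003).
\bibitem{feynman} R. P. Feynman, in {\em Progress in Low Temperature Physics}, Vol.~1 (North-Holland, Amsterdam, 1955).
\bibitem{po} O. Penrose and L. Onsager, Phys. Rev. {\bf 104}, 576 (1956).
\bibitem{ls} E. H. Lieb and R. Seiringer, Commun. Math. Phys. {\bf 264}, 505 (2006).
\bibitem{bcpy} J.-B. Bru, M. Correggi, P. Pickl and J. Yngvason, arXiv:0705.1107 (2007).
\bibitem{cy} M. Correggi and J. Yngvason, J. Phys. A {\bf 41}, 445002 (2008).
\bibitem{bohm} D. Bohm, Phys. Rev. {\bf 75}, 502 (1949); Y. Ohashi and T. Momoi, J. Phys. Soc. Jpn. {\bf 65}, 3254 (1996).
\bibitem{shi2} Y. Shi, arXiv:cond-mat/0501441 (2005).
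\bibitem{sw} G. L. Sewell and W. F. Wreszinski, arXiv:0810.4874 (2008).
\bibitem{wu} C. Wu, arXiv:0901.1415 (2009).
\bibitem{vw} C. Vafa and E. Witten, Phys. Rev. Lett. {\bf 53}, 535 (1984).
\bibitem{simon} B. Simon, {\em Functional Integration and Quantum Physics} (Academic Press, New York, 1979).
\bibitem{ruelle} D. Ruelle, Commun. Math. Phys. {\bf 18}, 127 (1970).
\bibitem{trace} B. Simon, {\em Trace Ideals and Their Applications}, 2nd ed. (American Mathematical Society, Providence, 2005), Chaps.~1 and 8.
\bibitem{fk} C. M. Fortuin and P. W. Kasteleyn, Physica {\bf 57}, 536 (1972); R. G. Edwards and A. D. Sokal, Phys. Rev. D {\bf 38}, 2009 (1988).
\bibitem{openai} OpenAI, {\em A density-uniform condensate bound for dilute Bose gases}, preprint (2026), github.com/openai/math.
\end{thebibliography}
\end{document}
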